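\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\hX}{\widehat X}
\newcommand{\hE}{\widehat E}
\newcommand{\hM}{\widehat M}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\dbar}{\bar\partial}
\newcommand{\IT}{\operatorname{IT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hg}{h^0_{\mathrm{gen}}}

\begin{document}
\begin{center}
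{\bfseries\Large Nahm reciprocity for instantons and holomorphic triples on complex tori}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize {\sc Abstract.}
We study the Nahm transform of an arbitrary Hermitian metric on a holomorphic bundle over a complex torus. In real dimension four we prove the converse of the Nahm inversion theorem: a metric is recovered by transforming twice only if it is an instanton. Moreover, on a polystable bundle of degree zero without flat factors, the iterated transforms of every metric converge exponentially to an instanton. In any dimension we prove a Hitchin-Kobayashi correspondence for the metrics that satisfy Nahm inversion on bundles and triples of index zero. On an elliptic curve this gives a form of the coupled vortex equations which has an exact Nahm duality and whose solutions converge to the usual vortices. The usual equations are not preserved by the transform.
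\end{quote}

\section{Introduction}

The Fourier-Mukai transform \cite{Mu} is invertible on all coherent sheaves over a complex torus. For the Nahm transform, its counterpart in gauge theory, invertibility is a theorem about solutions of a differential equation. On a flat four-torus the transform of an instanton without flat factors is an instanton, and a second transform gives back the first one \cite{Sc,BvB,DK}. This is the periodic form of the reciprocity of Corrigan and Goddard \cite{CG}. The theorem exchanges two equally nonlinear problems, so it does not produce a solution of either. It says nothing about connections that are not instantons, and away from hyperk\"ahler geometry there are obstructions to extending it \cite{Wh}. Garc\'ia-Prada, Hern\'andez Ruip\'erez, Pioli and Tejero Prieto \cite{GHPT} proved inversion for connections of constant central curvature on an elliptic curve, and looked for a Nahm duality for vortices. They treated covariantly constant vortices and left the general case open.

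In this paper we fix the holomorphic data and let the metric vary. The Nahm transform of a metric solves a linear minimization problem, so it preserves the order between metrics. Transforming twice gives a dynamical system on the metrics of the original bundle. We determine its fixed points and their attraction, with three main results.

First, on a four-torus the fixed points are \emph{exactly} the instantons, and when one exists \emph{every} orbit converges exponentially to an instanton (Theorem \ref{main1}). Thus the Nahm transform by itself solves the anti-self-duality equation, starting from any metric and using only linear equations. Second, in any dimension a bundle or triple of index zero has a metric satisfying Nahm inversion if and only if it is polystable, in a sense that is symmetric under the Fourier-Mukai transform. The metric is unique up to automorphisms and is the limit of the iteration (Theorem \ref{main2}). In particular, every Gieseker stable bundle on an abelian variety has such a metric after a large twist. Third, on an elliptic curve these metrics solve the coupled vortex equations with the curvature replaced by an averaged Bergman kernel. They exist for the same triples as the vortices with positive parameters, and converge to the vortices under twisting (Corollary \ref{curve} and Theorem \ref{main3}).

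The closest earlier work concerns balanced metrics. In index zero our iteration is an average over the dual torus of Donaldson's iteration \cite{Do2}. For bundles, the existence of balanced metrics and their convergence to Hermitian-Einstein metrics are due to Wang \cite{Wa}. Convergence of the iteration is due to Seyyedali \cite{Se}, who uses order preservation in the manner of \cite{LN}; see \cite{IP} for the rate. Vortex-type equations were approximated by balanced metrics in \cite{Ke,GR}. In these works one side of the iteration is finite-dimensional, there is no Fourier-Mukai symmetry, and the gauge-theoretic solution appears only as the twist tends to infinity. In Theorem \ref{main1} there is no twist and the instanton is an exact fixed point. Our existence proof in index zero is in the spirit of Fortet's solution of the Schr\"odinger system \cite{Fo} and of operator scaling \cite{Gu}.

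The paper is arranged as follows. Section \ref{s2} recalls the two transforms, establishes the order properties, and proves a convergence criterion. Section \ref{s3} treats instantons. Its main steps are an extension to non-zero slope of the Green operator computation of \cite{BvB}, and a strong maximum principle for the linearized transform. We use the Donaldson-Uhlenbeck-Yau theorem and do not give a new proof of it.

Section \ref{s4} proves the Hitchin-Kobayashi correspondence in index zero. Section \ref{s5} returns to the question of \cite{GHPT}. We show that a transform, of any metrics whatsoever, can be a vortex only if its Higgs field has constant norm, and we then recover the vortices as limits.

Bundles are holomorphic. Metrics are Hermitian and, unless stated otherwise, smooth.

\section{Fourier-Mukai and Nahm transforms on complex tori}\label{s2}

\subsection{Fourier-Mukai transform}

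Let $X$ be a quotient of $V=\C^g$ by a lattice, of unit volume for the standard metric. Put
$$\gamma(z,w)=\exp\Big(\pi\sum_j(w_j\bar z_j-\bar w_jz_j)\Big).$$
The dual torus $\hX$ is the quotient of $\C^g$ by those $w$ for which $\gamma(\cdot,w)$ descends to $X$. It also has unit volume. Over $X\times\C^g$ the Poincar\'e bundle $\Pc$ is the trivial Hermitian line bundle with connection $d+\pi\sum(w_jd\bar z_j-\bar w_jdz_j)$. Multiplication by $\gamma$ gives a trivialization over $V\times\hX$, in which the connection has the same form with $z$ and $w$ interchanged.

A bundle $E$ is $\IT_i$, or has index $i$, if $H^j(X,E\otimes\Pc_\xi)=0$ for all $j\ne i$ and all $\xi\in\hX$. The spaces $H^i(X,E\otimes\Pc_\xi)$ then form a bundle $\hE$ on $\hX$, and we write $E'=\hE^\vee$. The identity of $\hE$ defines a class
$$\Theta\in H^i(X\times\hX,E\otimes E'\otimes\Pc)=H^0(\hX,\End\hE).$$

\begin{prop}\label{mukai}
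If $E$ is $\IT_i$ then so is $E'$, and the restriction of $\Theta$ to $\{x\}\times\hX$ gives an isomorphism $E_x^\vee\simeq H^i(\hX,E'\otimes\Pc_x)$.
\end{prop}
\begin{proof}
The Fourier-Mukai functor $\mathcal S$ is an equivalence (\cite{Mu}; see \cite{BBP} for non-algebraic tori). Hence it maps $\Hom(E,\mathcal O_x[j-i])$ isomorphically onto $\Hom(\mathcal SE,\mathcal S\mathcal O_x[j-i])=H^j(\hX,E'\otimes\Pc_x)$. For $j=i$ this map is contraction with $\Theta$.
\end{proof}

We identify $E''$ with $E$ in this way. A morphism $f$ of $\IT_i$ bundles induces $\hat f$ and its transpose $f'$, and $f''=f$.

\subsection{Nahm transform}

We measure $(0,i)$-forms by declaring the $d\bar z_I$, and likewise the $d\bar w_I$, orthonormal.

\begin{defin}
Let $h$ be a metric on an $\IT_i$ bundle $E$. Its Nahm transform is the metric $\hat h$ on $\hE$ for which the norm of a cohomology class is the least $L^2$ norm of a form representing it. We write $h'$ for the dual metric on $E'$. The \emph{double transform} of $h$ is the metric $h''=(h')'$ on $E$.
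\end{defin}

The minimum is attained by the harmonic form. The Chern connection of $\hat h$ is the usual Nahm connection, obtained by projecting onto harmonic forms \cite[\S3.2]{DK}. By Serre duality $h''$ is the inverse Nahm transform of $\hat h$. So Nahm inversion for $h$ is the statement $h''=h$.

\begin{lemma}\label{mono}
Let $f\colon(F,k)\to(E,h)$ be a morphism of $\IT_i$ bundles whose pointwise norm is at most $c$. Then the same bound holds for $\hat f$ with respect to $\hat k,\hat h$, and for $f$ with respect to $k'',h''$.
\end{lemma}
\begin{proof}
If $\alpha$ represents a class, then $f\alpha$ represents its image under $\hat f$. This gives the first claim. Apply it again to $f'$ for the second.
\end{proof}

Fix a metric $h$ with $h''=h$. Any other metric is $h_u=h(u\,\cdot,\cdot)$ for a positive definite endomorphism $u$. Write $\widehat{h_u}=\hat h_{N(u)}$ and $h_u''=h_{R(u)}$. These definitions make sense for continuous $u$. Let $\psi=\psi(w)$ be the isometric inclusion of $\hE_w$ as the harmonic forms, and put $Q(u)=\psi^*u\psi$. The same construction for $(E',h')$ gives, after transposition, a map $Q'$ from endomorphisms of $\hE$ to endomorphisms of $E$. The operator $L=Q'Q$ is positive, has a smooth kernel, and satisfies $L(1)=1$.

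We shall often use the fact that, for an isometry $I$ and a positive invertible operator $u$,
\begin{equation}\label{jensen}
(I^*uI)^{-1}\le I^*u^{-1}I .
\end{equation}

\begin{lemma}\label{sandwich}
We have $Q(u^{-1})^{-1}\le N(u)\le Q(u)$ and $L(u^{-1})^{-1}\le R(u)\le L(u)$. For all $c>0$ and $k\ge 0$, the maps $N$ and $R$ are Lipschitz from $\{c\le u\le c^{-1}\}\subset C^0$ to $C^k$.
\end{lemma}
\begin{proof}
Let $Z=Z(w)$ be the orthogonal projection onto the closed forms in $L^2$. It is smooth in $w$ for the operator norm, because the cohomology has constant dimension. Minimizing $\langle u\alpha,\alpha\rangle$ over closed $\alpha$ with $\psi^*\alpha$ fixed gives
$$N(u)^{-1}=\psi^*(ZuZ+1-Z)^{-1}\psi .$$
The Lipschitz bounds for $N$ follow, and \eqref{jensen} gives its two inequalities. Passing to the dual metric replaces an endomorphism by its inverse transpose. So the same argument on $\hX$ gives the Lipschitz bounds for $R$ and $Q'(N(u)^{-1})^{-1}\le R(u)\le Q'(N(u))$. Combine the inequalities.
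\end{proof}

\subsection{A convergence criterion}

\begin{prop}\label{conv}
Let $W$ be a Hermitian bundle on a compact manifold. Let $L$ be a compact positive linear operator on $C^0(\End W)$ with $L(1)=1$, and let $R$ be a self-map of the positive definite elements. Suppose that $R$ and $L$ satisfy the conclusions of Lemma \ref{sandwich}, and that
\begin{itemize}
\item[$(*)$] $1$ is the only eigenvalue of $L$ of modulus one, $\Ac=\ker(L-1)$ is an algebra, and $L$ is a map of $\Ac$-bimodules.
\end{itemize}
Then for every positive definite $u$ the sequence $R^n(u)$ converges, exponentially fast in each $C^k$, to a positive definite element of $\Ac$. All such elements are fixed by $R$.
\end{prop}
\begin{proof}
The last claim is clear from the two inequalities. The powers of $L$ are bounded, so by the Riesz-Schauder theory $L^n$ converges in norm to a projection $\Pi$ onto $\Ac$. It is a positive bimodule map. The terms $u_n=R^n(u)$ satisfy
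\begin{equation}\label{iter}
u_{n+k}\le L^k(u_n),\qquad u_{n+k}^{-1}\le L^k(u_n^{-1}).
\end{equation}
So they stay in a set $\{c\le u\le c^{-1}\}$ and are precompact in $C^0$. Moreover $\Pi(u_n)$ and $\Pi(u_n^{-1})$ decrease, to limits $a$ and $b$. By \eqref{iter}, any limit point $v$ satisfies $v\le a=\Pi(v)$ and $v^{-1}\le b=\Pi(v^{-1})$.

Put $v_1=a^{-1/2}va^{-1/2}$. Then $v_1\le1$ and $\Pi(1-v_1)=0$. Since $0\le v_1^{-1}-1\le C(1-v_1)$, we get $\Pi(v_1^{-1})=1$. Thus $v_1^{-1}\le1$, and $v=a$. This proves that $u_n\to a$.

For the rate put $a_n=\Pi(u_n)$ and $\epsilon_n=u_n-a_n$. Inserting $u_n^{-1}=a_n^{-1}-a_n^{-1}\epsilon_na_n^{-1}+O(\|\epsilon_n\|^2)$ in \eqref{iter} gives, uniformly in $k$,
$$\|u_{n+k}-a_n\|\le C\|L^k-\Pi\|\,\|\epsilon_n\|+C\|\epsilon_n\|^2 .$$
For a fixed large $k$ and all large $n$ it follows that $\|\epsilon_{n+k}\|\le\frac12\|\epsilon_n\|$. Letting $k\to\infty$ instead gives $\|a-a_n\|\le C\|\epsilon_n\|^2$. So the convergence is exponential in $C^0$. Finally $u_{n+1}-a=R(u_n)-R(a)$, and the Lipschitz bounds give the same in $C^k$.
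\end{proof}

\section{Nahm transforms for instantons}\label{s3}

In this section $g=2$ and $i=1$. We call $h$ an \emph{instanton} if its Chern connection is anti-self-dual, that is, if $\Lambda F_h=0$. A polystable bundle of degree zero is $\IT_1$ exactly when it has no flat line bundle as a summand. Recall that every slope polystable bundle on a compact K\"ahler manifold has a Hermitian-Einstein metric, and conversely \cite{Do1,UY}.

\subsection{Green operators}

Let $(E,h)$ be $\IT_1$. The Dolbeault complex of $E\otimes\Pc_w$ is the Koszul complex of the commuting operators $D_j=\nabla_{\bar j}+\pi w_j$ on sections of $E$. Put $\tilde D_1=-D_2$ and $\tilde D_2=D_1$. The Laplacians in degrees $0$ and $2$ are
$$\Box_0=\sum D_j^*D_j,\qquad \Box_2=\sum D_jD_j^*,\qquad \Box_2-\Box_0=K:=\tfrac{\sqrt{-1}}2\Lambda F_h .$$
They are invertible, with inverses $G_0$ and $G_2$. Write $\psi=\sum\psi_jd\bar z_j$, where $\psi_j$ maps $\hE_w$ to sections of $E$. The harmonic projection $P$ has entries
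\begin{equation}\label{proj}
\psi_j\psi_k^*=\delta_{jk}-D_jG_0D_k^*-\tilde D_j^*G_2\tilde D_k .
\end{equation}
Define
$$\eta_k=-\pi G_0\psi_k,\qquad\zeta_k=-\pi G_2\psi_k,\qquad \eta=\sum\eta_kd\bar w_k,\qquad\zeta=\sum\zeta_kd\bar w_k .$$
Let $\hn$ be the covariant derivative in $w$ defined by the Nahm connection. Then $\hn\psi=(dP)\psi$, and differentiating \eqref{proj} gives
\begin{equation}\label{der}
\hn_{\bar k}\psi_j=D_j\eta_k,\qquad \hn_1\psi_j=\tilde D_j^*\zeta_2,\qquad \hn_2\psi_j=-\tilde D_j^*\zeta_1 .
\end{equation}
For $e\in E_x$, the contractions $\eta^e=\langle\eta(x),e\rangle$ and $\zeta^e=\langle\zeta(x),e\rangle$ are $(0,1)$-forms on $\hX$ with values in $E'\otimes\Pc_x$.

\begin{lemma}\label{forms}
The form $\eta^e$ is $\dbar$-closed and represents $\langle\,\cdot\,,e\rangle\in E_x^\vee$. The form $\zeta^e$ is coclosed. The analogue of $K$ for $\hat h$ is
\begin{equation}\label{Khat}
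\widehat K=\sum\eta_k^*K\zeta_k .
\end{equation}
\end{lemma}
\begin{proof}
Consider $\dbar(\psi+\eta)$ on $X\times\hX$. Its $d\bar z_1\wedge d\bar z_2$ component is zero, and so are its mixed components by \eqref{der}. The remaining component is then holomorphic along $X$, so it vanishes because $H^0(E\otimes\Pc_w)=0$. Thus $\psi+\eta$ is closed. Restriction to the slices $X\times\{w\}$ shows that it represents $\Theta$, which gives the first claim.

Next, $\partial_{w_j}G_2=-\pi G_2D_j^*G_2$, while \eqref{der} gives $\sum\hn_j\psi_j=\pi\sum D_j^*G_2\psi_j$. Hence $\sum\hn_j(G_2\psi_j)=0$, which is the second claim. Finally, the Gauss equation and \eqref{der} give
$$\widehat K=\sum_k\big((\hn_{\bar k}\psi)^*\hn_{\bar k}\psi-(\hn_k\psi)^*\hn_k\psi\big)=\pi^2\sum_k\psi_k^*(G_0-G_2)\psi_k ,$$
and $G_0-G_2=G_0KG_2$.
\end{proof}

The case $\kappa=0$ of the next Proposition is the inversion theorem of \cite{Sc,BvB,DK}.

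\begin{prop}\label{sign}
Suppose that $K=\kappa$ is a constant scalar. Then at every point $h''>h$, $h''=h$ or $h''<h$, according as $\kappa<0$, $\kappa=0$ or $\kappa>0$.
\end{prop}
\begin{proof}
The operators $A_w$ that occur below are built from $D_j,D_j^*,G_0,G_2$. Their kernels have the property that $\gamma(x-y,w)A_w(x,y)$ is periodic in $w$. For $x,y\in V$ distinct in $X$, put
$$[A](x,y)=\int_{\hX}\gamma(x-y,w)A_w(x,y)\,dw .$$
This extends continuously to all $x,y$ if $A$ has order less than $-4$. With $\Delta_w=\sum\partial_{w_j}\partial_{\bar w_j}$, integration by parts gives
$$[\partial_{\bar w_j}A]=\pi(x_j-y_j)[A],\qquad [-\Delta_wA]=\pi^2|x-y|^2[A].$$
The principal part of $\Box_0$ and $\Box_2$ is one quarter of the Euclidean Laplacian. So both Green kernels are asymptotic to $\pi^{-2}|x-y|^{-2}$ on the diagonal, and $[-\Delta_wG_0]$ and $[-\Delta_wG_2]$ tend to the identity as $y\to x$.

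By \eqref{proj}, the smoothing operator $p=\sum\psi_j\psi_j^*$ equals $2-\sum D_jG_0D_j^*-\sum D_j^*G_2D_j$. Both Laplacians satisfy $\partial_{w_j}\Box=\pi D_j^*$ and $\partial_{\bar w_j}\Box=\pi D_j$. So for $G=G_0$ and for $G=G_2$,
$$-\Delta_wG=\pi^2G\Big(2-\sum D_jGD_j^*-\sum D_j^*GD_j\Big)G .$$
In the same way $\pi\sum\partial_{\bar w_j}(G_0D_j^*G_2)=\pi^2G_0pG_2$. Since $G_2-G_0=-\kappa G_0G_2$, we obtain
\begin{align}
\pi^2G_0pG_0&=-\Delta_wG_0+\pi^2\kappa\sum G_0D_j^*G_0G_2D_jG_0,\label{g00}\\
\pi^2G_2pG_2&=-\Delta_wG_2-\pi^2\kappa\sum G_2D_jG_0G_2D_j^*G_2,\notag\\
\pi^2G_0pG_2&=-\Delta_wG_0-\pi\kappa\sum\partial_{\bar w_j}(G_0D_j^*G_0G_2).\notag
\end{align}
Apply $[\,\cdot\,]$, let $y\to x$, and evaluate on $e\ne0$. The last term of the third line contributes zero, because $G_0D_j^*G_0G_2$ has order $-5$. The result is
$$\|\eta^e\|^2=|e|^2+\kappa A_0,\qquad\|\zeta^e\|^2=|e|^2-\kappa A_2,\qquad\langle\eta^e,\zeta^e\rangle=|e|^2 .$$
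Here $A_0=\pi^2\int_{\hX}\sum\|(G_0G_2)^{1/2}D_jG_0\delta_e\|^2$, where $\delta_e$ is the Dirac section at $x$ with value $e$. It is positive because $\sum D_j^*D_jG_0\delta_e=\delta_e$. Similarly $A_2>0$.

Let $\alpha$ be the harmonic form in the class of $\eta^e$. By definition $\|\alpha\|$ is the norm of $\langle\,\cdot\,,e\rangle$ for the dual of $h''$. We have $\|\alpha\|\le\|\eta^e\|$. Since $\zeta^e$ is coclosed, $\langle\alpha,\zeta^e\rangle=|e|^2$, so $\|\alpha\|\ge|e|^2/\|\zeta^e\|$. The three cases follow.
\end{proof}

\subsection{The linearized transform}

Suppose that $h''=h$, and trivialize $\Pc$ over $V\times\hX$. For $x\in V$ and $e\in E_x$, let $J(x)e\in\Hc=L^2(\hX,\hE)^{\oplus2}$ be the metric dual of the harmonic form representing $\langle\,\cdot\,,e\rangle$. Then $J(x)\colon E_x\to\Hc$ is a linear isometry. The Chern connection of $h=h''$ is the projection connection, so
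$$J^*\nabla_\mu J=0,$$
where $\mu=1,\dots,4$ refers to real coordinates. Moreover
\begin{equation}\label{inj}
(\nabla_\mu J)e=0\ \text{ for all }\mu\quad\Longrightarrow\quad e=0 .
\end{equation}
Indeed, the harmonic form $\alpha$ of $e$ then extends to a family of harmonic forms with vanishing first derivatives at $x$. Differentiating $(\dbar+\pi\sum z_jd\bar w_j)\alpha=0$ in $z_j$ gives $d\bar w_j\wedge\alpha=0$ for $j=1,2$.

Now let $h$ be an instanton. Then $G_0=G_2=G$, and $\eta=\zeta$ is harmonic along $\hX$. Hence
\begin{equation}\label{JQ}
J(x)=\big(\overline{\gamma(x,w)}\,\eta_k(x,w)^*\big)_{k=1,2},\qquad Q'(v)(x)=\int_{\hX}\sum\eta_k(x,w)\,v(w)\,\eta_k(x,w)^*dw .
\end{equation}
By \eqref{g00} we also have
\begin{equation}\label{JJ}
J(y)^*J(x)=\pi^2|y-x|^2[G](y,x).
\end{equation}
The following is a strong maximum principle for $L$.

\begin{prop}\label{smp}
Let $h$ be an instanton and $u$ a smooth Hermitian endomorphism with $L(u)\le u$. Then $u$ is parallel.
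\end{prop}
\begin{proof}
After subtracting a constant we may assume that $u\ge0$ and that $u$ is singular somewhere. We show that $u$ vanishes on a non-zero parallel subbundle $S$. All our constructions respect the splitting $E=S\oplus S^\perp$, so induction on the rank then finishes the proof.

\emph{Step 1.} Let $x\in V$ and $e\in\ker u(x)$. Then $\langle L(u)(x)e,e\rangle=0$, which by \eqref{JQ} means that
\begin{equation}\label{kill}
u(y)\,\psi_j(y,w)\,\eta_k(x,w)^*e=0\qquad\text{for all }j,k,y,w .
\end{equation}
Put $t=y-x$, and consider the section over $V$ given by
$$\phi(y)=J(y)^*J(x)e=\int_{\hX}\gamma(t,w)\sum\eta_k(y,w)\eta_k(x,w)^*e\,dw .$$
Differentiate in $y$, use \eqref{der} to replace $D_j\eta_k$ and $\tilde D_j^*\eta_k$ by derivatives of $\psi_j$ in $w$, and integrate by parts. The terms in which the derivative falls on $\eta(x)^*$ cancel, since $\eta$ is closed and coclosed. With $m_{jk}=\pi\int\gamma(t,w)\psi_j(y,w)\eta_k(x,w)^*e\,dw$, we find
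$$\nabla_{\bar j}\phi=t_1m_{j1}+t_2m_{j2},\qquad \nabla_1\phi=\bar t_1m_{22}-\bar t_2m_{21},\qquad\nabla_2\phi=\bar t_2m_{11}-\bar t_1m_{12}.$$
So \eqref{kill} implies that $u\nabla_\mu\phi=0$. By \eqref{JJ}, $\phi/|t|^2$ is covariantly harmonic away from $x$. As $|t|^{-2}$ is harmonic too, $\sum\nabla_\mu\nabla_\mu\phi$ is there a linear combination of the $\nabla_\mu\phi$. Therefore, on all of $V$,
\begin{equation}\label{inF}
u\,\nabla_\mu\phi=0,\qquad u\sum\nabla_\mu\nabla_\mu\phi=0 .
\end{equation}

\emph{Step 2.} We have $\phi(x)=e$, and $\phi\to0$ at infinity by the Riemann-Lebesgue lemma. So for $e\ne0$ the derivative $\nabla\phi$ is non-zero on an open set. By \eqref{inF} there is then a ball $U\subset V$ on which $F=\ker u$ is a non-zero smooth subbundle. Let $\beta_\mu\colon F\to F^\perp$ be its second fundamental form. We claim that $\beta=0$.

Let $\Hc_0$ be the closed span of the spaces $J(x)F_x$ for $x\in U$. The first equation in \eqref{inF} says that $(\nabla_\mu J)F^\perp$ is orthogonal to $\Hc_0$. Together with the second it gives $\sum\beta_\mu\nabla_\mu\phi=0$. That is, the image of $Y=\sum(\nabla_\mu J)\beta_\mu^*$ is orthogonal to $\Hc_0$.

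On the other hand, differentiating $Js\in\Hc_0$ for sections $s$ of $F$ gives $(\nabla_\mu J+J\beta_\mu)F\subset\Hc_0$. So $Y+J\sum\beta_\mu\beta_\mu^*$ has image in $\Hc_0$. Since $Y^*J=0$, we conclude that $Y^*Y=0$. It follows that $J$ maps the image of $\sum\beta_\mu\beta_\mu^*$, and so that of each $\beta_\nu$, into $\Hc_0$.

Let $s=\beta_\nu s_0$ for a section $s_0$ of $F$. Then $Js\in\Hc_0$, so $(\nabla_\mu J)s+J\nabla_\mu s\in\Hc_0$. But $(\nabla_\mu J)s$ is orthogonal to $\Hc_0$ and to the image of $J$. Hence it is zero, and $s=0$ by \eqref{inj}. This proves the claim.

\emph{Step 3.} By elliptic regularity $h$ is real analytic, and $\psi$ and $\eta$ are real analytic along $X$. The local holonomy group of an analytic connection is its restricted holonomy group \cite[II.10.8]{KN}. So $F$ extends to a parallel subbundle over $V$, and \eqref{kill} continues analytically in $x$ to all its fibres. Condition \eqref{kill} is periodic in $x$. It therefore holds on the sum $S$ of the lattice translates of $F$, which is a parallel subbundle over $X$.

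By Step 1, $u(y)(\nabla_\mu J)(y)^*J(x)S_x=0$ for all $x$ and $y$. Differentiating in $x$ at $x=y$ shows that $u\sum(\nabla_\mu J)^*(\nabla_\mu J)$ vanishes on $S$. The sum is invertible by \eqref{inj}, and it preserves $S$. Thus $u$ vanishes on $S$.
\end{proof}

\begin{corol}\label{mixing}
At an instanton, $L$ satisfies condition $(*)$, and $\Ac$ is the algebra of parallel endomorphisms.
\end{corol}
\begin{proof}
Parallel endomorphisms and their adjoints preserve harmonic forms, so $L$ is a bimodule map over them. By Proposition \ref{smp} they are the only fixed elements.

Let $\Box=\frac14\nabla^*\nabla$ on $\End E$, and define $\widehat\Box$ likewise. Along the path $h_{1+tu}$ the derivative of $K$ at $t=0$ is $\Box u$. By Lemma \ref{sandwich} that of $\widehat K$ is $\widehat\Box Q(u)$. Differentiating \eqref{Khat} gives $\widehat\Box Q(u)=\sum\eta_k^*(\Box u)\eta_k$. By \eqref{JQ} the right side is the $L^2$ adjoint of $Q'$ applied to $\Box u$. Therefore
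$$\langle L(u),\Box u\rangle=\langle Q(u),\widehat\Box Q(u)\rangle\ge0 .$$
Eigenvectors with non-zero eigenvalue are smooth. So such an eigenvector is either parallel or has a positive eigenvalue.
\end{proof}

\subsection{The converse of the inversion theorem and convergence}

\begin{lemma}\label{split}
Let $(F,k)$ be an $\IT_1$ instanton, and let $(E,h)$ be $\IT_1$ with $h''=h$. Then every holomorphic isometric embedding $f\colon F\to E$ is parallel.
\end{lemma}
\begin{proof}
Let $e\in F_x$, and let $\alpha$ be the harmonic form representing $\langle\,\cdot\,,fe\rangle$. Then $f'\alpha$ represents $\langle\,\cdot\,,e\rangle$. Since $|f'|\le1$ by Lemma \ref{mono},
$$|e|\le\|f'\alpha\|\le\|\alpha\|=|e| .$$
So $f'\alpha$ is harmonic and $\alpha=f'^*f'\alpha$. This says that $J_Ef=\hat fJ_F$. Differentiating gives
\begin{equation}\label{df}
\nabla_jf=J_E^*\hat f\,\nabla_jJ_F .
\end{equation}
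The map $\hat fJ_F$ is isometric and $|\hat f|\le1$, so $(1-\hat f^*\hat f)J_F=0$. By \eqref{JQ}, $\eta^F(1-\hat f^*\hat f)=0$, and $\hat f$ is isometric because $G$ is injective.

The closed forms $f\psi^F$ therefore have least norm in their classes, so they are coclosed. This gives $\sum_j(\nabla_jf)\psi_j^F=0$. Apply $\hn_{\bar k}$ and use \eqref{der} to get $\sum_j(\nabla_jf)D_j\eta_k^F=0$. By \eqref{JQ} this reads $\sum_j(\nabla_jf)(\nabla_jJ_F)^*=0$. With \eqref{df} we obtain $\sum_j(\nabla_jf)(\nabla_jf)^*=0$.
\end{proof}

\begin{thm}\label{main1}
Let $E$ be an $\IT_1$ bundle on a flat complex torus of dimension two.
\begin{enumerate}
\item[(i)] A metric $h$ on $E$ satisfies $h''=h$ if and only if it is an instanton.
\item[(ii)] If $E$ is polystable of degree zero, then for every metric $h$ the sequence $h,h'',h'''',\dots$ converges to an instanton, exponentially fast in each $C^k$. Otherwise it converges to a metric for no $h$.
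\end{enumerate}
\end{thm}
\begin{proof}
(i) Instantons satisfy $h''=h$ by Proposition \ref{sign}. Conversely, suppose that $h''=h$.

Let $F$ be a saturated stable subsheaf of slope $\ge0$ of any $\IT_1$ bundle. It is locally free, since $X$ is a surface. It is also $\IT_1$. Indeed $H^0(F\otimes\Pc_\xi)=0$. If $H^2(F\otimes\Pc_\xi)\ne0$, there is a non-zero map $F\to\Pc_\xi^\vee$. This is an isomorphism by stability, which contradicts the vanishing of $H^0$.

Suppose that $E$ has such a subsheaf $F$ of positive slope. Its Hermitian-Einstein metric $k$ has $k''<k$ by Proposition \ref{sign}. Then the inclusion has a strictly larger supremum norm for $(k'',h'')$ than for $(k,h)$, against Lemma \ref{mono}. Suppose next that the $\IT_1$ bundle $E^\vee$ has such a subsheaf $F$ of positive slope. The Hermitian-Einstein metric $k$ of the $\IT_1$ bundle $F^\vee$ has $k''>k$, and the map $E\to F^\vee$ gives the same contradiction. Thus $E$ is semistable of degree zero.

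Now let $f\colon F\to E$ be a saturated stable subsheaf of degree zero, with an instanton $k$, and put $v=f^*f$. For $\epsilon>0$ the map $f$ has norm at most $1$ for $(k_{v+\epsilon},h)$, and so also for $(k_{v+\epsilon}'',h)$. By Lemma \ref{sandwich}, applied to $F$, we get $v\le R(v+\epsilon)\le L(v)+\epsilon$. Hence $v\le L(v)$, and $v$ is parallel by Proposition \ref{smp}. As $F$ is stable, $v$ is a positive constant, which we may take to be $1$.

By Lemma \ref{split}, $f$ is parallel. So $E=F\oplus F^\perp$ is an orthogonal holomorphic splitting, and $h$ is an instanton on $F$. The bundle $F^\perp$ is $\IT_1$ and its metric equals its double transform. Induction on the rank completes the proof.

(ii) If $E$ is polystable of degree zero, take an instanton as reference metric. By Lemma \ref{sandwich}, Corollary \ref{mixing} and Proposition \ref{conv}, the sequence converges exponentially to a metric which differs from the reference by a parallel endomorphism. This is again an instanton. Conversely, a limit metric is fixed by the double transform. It is an instanton by (i), so $E$ is polystable of degree zero.
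\end{proof}

\section{Nahm transforms for holomorphic triples}\label{s4}

\subsection{Reciprocal metrics and stability}

The dimension $g$ is now arbitrary. Let $T=(E_1,E_2,\Phi)$ be a holomorphic triple, with $\Phi\colon E_2\to E_1$ and both bundles $\IT_0$. Either bundle may be zero, so single bundles are included. The transformed triple is $T'=(E_2',E_1',\Phi')$. Let $\theta_j\colon\hE_j\to E_j\otimes\Pc$ be the evaluation maps on $X\times\hX$, and put $\theta_{12}=\Phi\theta_2=\theta_1\widehat\Phi$. Fix pairs of positive numbers $a=(a_1,a_2)$ and $b=(b_1,b_2)$ with
\begin{equation}\label{top}
\sum a_j\rk E_j=\sum b_j\,\chi(E_j).
\end{equation}

\begin{defin}
Metrics $h_j$ on $E_j$ and $k_j$ on $\hE_j$ are \emph{reciprocal} if
\begin{equation}\label{recip}
\begin{aligned}
\int_{\hX}(\theta_1\theta_1^*+\theta_{12}\theta_{12}^*)&=a_1,&\qquad\int_{\hX}\theta_2\theta_2^*&=a_2,\\
\int_X(\theta_2^*\theta_2+\theta_{12}^*\theta_{12})&=b_2,&\int_X\theta_1^*\theta_1&=b_1 .
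\end{aligned}
\end{equation}
\end{defin}

The second line says that $b_1k_1$ and $b_2k_2$ are the Nahm transforms of $h_1$ and $h_2+\Phi^*h_1$. The first line says the same for $T'$, with the dual metrics. So passing to $T'$ only interchanges the two lines, and replaces $(a_1,a_2;b_1,b_2)$ by $(b_2,b_1;a_2,a_1)$. This is an exact and involutive Nahm duality between solutions. For a single bundle $E$ the equations reduce to
\begin{equation}\label{single}
h''=\frac{\rk E}{\chi(E)}\,h .
\end{equation}

For a coherent sheaf $F$ let $\hg(F)$ be the generic value of $h^0(F\otimes\Pc_\xi)$, the continuous rank of \cite{Ba}. A subtriple is a pair $F$ of coherent subsheaves $F_j\subset E_j$ with $\Phi(F_2)\subset F_1$. Put
$$\delta(F)=\sum\big(b_j\hg(F_j)-a_j\rk F_j\big).$$

\begin{defin}
The triple $T$ is \emph{$(a,b)$-stable} if $\delta(F)<0$ for every subtriple with $0<\sum\rk F_j<\sum\rk E_j$. It is \emph{$(a,b)$-polystable} if it is a direct sum of $(a,b)$-stable triples, each satisfying \eqref{top}.
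\end{defin}

It is convenient to regard $E_1,E_2$ as one bundle $W$ on $M=X\sqcup X$, and $\hE_1,\hE_2$ as one bundle $\widehat W$ on $\hM=\hX\sqcup\hX$. Then $a$ and $b$ are locally constant functions. The maps $\theta_1,\theta_2,\theta_{12}$ and zero form one map $\theta\colon\widehat W\to W\otimes\Pc$ on $M\times\hM$. Given reference metrics $(h,k)$, put
$$Q(u)=b^{-1}\int_M\theta^*u\theta,\qquad Q'(v)=a^{-1}\int_{\hM}\theta v\theta^*,\qquad L=Q'Q .$$
The maps $Q$ and $Q'$ are adjoint for the products $\langle u_1,u_2\rangle_a=\int a\tr(u_1u_2^*)$ and $\langle v_1,v_2\rangle_b=\int b\tr(v_1v_2^*)$. The metrics $(h_u,k_v)$ are reciprocal if and only if
$$v=Q(u),\qquad u^{-1}=Q'(v^{-1}).$$
The double transform is now $R(u)=Q'(Q(u)^{-1})^{-1}$. As a map of metrics it does not depend on the reference.

Clearly $Q(1)>0$. By Proposition \ref{mukai}, for fixed $x$ no non-zero covector annihilates the image of $\theta_j(x,\xi)$ for almost all $\xi$. So $Q'(v)>0$ everywhere whenever $v>0$ almost everywhere.

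\begin{lemma}\label{inter}
If bounded measurable endomorphisms $u,v$ of $W,\widehat W$ satisfy $u\theta=\theta v$ almost everywhere, then up to null sets $u$ is a holomorphic endomorphism of $T$ and $v=\hat u$.
\end{lemma}
\begin{proof}
For almost every $\xi$, the map $u_j$ takes holomorphic sections of $E_j\otimes\Pc_\xi$ to holomorphic sections. Near any point finitely many such sections generate $E_j$. So $u_j$ is holomorphic and $v_j=\hat u_j$. Finally $u_1\Phi\theta_2=\Phi\theta_2v_2=\Phi u_2\theta_2$.
\end{proof}

\subsection{The Hitchin-Kobayashi correspondence}

\begin{thm}\label{main2}
An $\IT_0$ triple $T$ on a complex torus has reciprocal metrics if and only if it is $(a,b)$-polystable. They are then unique up to an automorphism of $T$. The iterated double transforms of any metrics $(h_1,h_2)$ converge to a solution, exponentially fast in each $C^k$.
\end{thm}
\begin{proof}
\emph{Necessity.} Take a solution as reference and let $F$ be a subtriple. Let $\rho$ be the orthogonal projection onto $F$, and $\hat\rho$ the one onto the spaces $H^0(F_j\otimes\Pc_\xi)$. Both are defined almost everywhere, and $\theta\hat\rho=\rho\theta\hat\rho$. Taking $L^2$ norms on $M\times\hM$ and using \eqref{recip},
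$$\sum b_j\hg(F_j)=\|\theta\hat\rho\|^2=\|\rho\theta\hat\rho\|^2\le\|\rho\theta\|^2=\sum a_j\rk F_j .$$
So $\delta(F)\le0$, and equality forces $\rho\theta=\theta\hat\rho$. In that case $\rho$ is a holomorphic endomorphism of $T$ by Lemma \ref{inter}. It splits $T$ orthogonally into two triples with reciprocal metrics. Polystability follows by induction on the total rank.

\emph{Existence.} We may assume that $T$ is stable. Take any reference metrics. For continuous positive definite $p$ put $q(p)=Q(p^{-1})^{-1}$ and $S(p)=Q'(q(p))$. Both maps preserve order, and we need a fixed point of $S$. By adjointness and \eqref{top},
\begin{equation}\label{trace}
\langle S(p),p^{-1}\rangle_a=\langle1,1\rangle_b=\langle1,1\rangle_a .
\end{equation}
Fix $\epsilon>0$ and let $c=\epsilon/(\|S(1)\|+\epsilon)$, with the supremum norm. The map $p\mapsto(S(p)+\epsilon)/\|S(p)+\epsilon\|$ is a compact continuous self-map of the convex set $\{c\le p\le1\}$. Schauder's theorem gives
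$$\lambda_\epsilon p_\epsilon=S(p_\epsilon)+\epsilon,\qquad\|p_\epsilon\|=1 .$$
By \eqref{trace}, $1\le\lambda_\epsilon\le\|S(1)\|+\epsilon$. Also $0\le q(p_\epsilon)\le q(1)$. So along a sequence $\epsilon\to0$ we have $\lambda_\epsilon\to\lambda\ge1$, and $q(p_\epsilon)\to q_0$ weakly-$*$ in $L^\infty$. Since $Q'$ has a smooth kernel, $p_\epsilon$ converges uniformly to a limit $p_0\ge0$, with
$$\lambda p_0=Q'(q_0),\qquad\|p_0\|=1 .$$

For $t>0$ we eventually have $p_\epsilon\le p_0+t$, so $q_0\le q(p_0+t)$. Hence $\tr\big(q_0\,Q((p_0+t)^{-1})\big)\le\rk q_0$ almost everywhere. Integrating gives $\lambda\langle p_0,(p_0+t)^{-1}\rangle_a\le\int b\rk q_0$, and as $t\to0$,
\begin{equation}\label{ranks}
\lambda\int_Ma\rk p_0\le\int_{\hM}b\rk q_0 .
\end{equation}

For each $x$, the image of $\theta(x,\xi)q_0(\xi)$ lies in $\im p_0(x)\otimes\Pc$ for almost all $\xi$. By Fubini's theorem there is a set of full measure of points $\xi$ for which this holds for almost all $x$. Let $F\subset W$ be generated by the images of the holomorphic maps $\theta(\cdot,\xi)\colon\im q_0(\xi)\otimes\Pc_\xi^\vee\to W$, for $\xi$ in that set. Finitely many of them suffice, so $F$ is coherent. It is a non-zero subtriple. By construction $\rk F\le\rk p_0$ and $\rk q_0\le\hg(F)$ almost everywhere, on each component.

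Now \eqref{ranks} gives $\delta(F)\ge0$. By stability $F$ has full rank. Then \eqref{top} and \eqref{ranks} force $\lambda=1$ and $q_0>0$ almost everywhere. Hence $p_0=Q'(q_0)$ is smooth and positive definite, and $S(p_0)=p_0$ by continuity.

\emph{Convergence and uniqueness.} Take a solution as reference. Then $Q$ and $Q'$ are compressions by isometries, so \eqref{jensen} gives $L(u^{-1})^{-1}\le R(u)\le L(u)$. The Lipschitz bounds are clear. The operator $L$ is self-adjoint and non-negative, and
\begin{equation}\label{defect}
\|u\theta-\theta Q(u)\|^2=\langle u-L(u),u\rangle_a .
\end{equation}
If $L(c)=c$, then \eqref{defect} applied to $c$ and $c^*$ gives $c\theta=\theta Q(c)$ and $\theta^*c=Q(c)\theta^*$. So $L$ commutes with left and right multiplication by $c$, and $(*)$ holds.

By Proposition \ref{conv} every orbit converges exponentially to a positive definite $c\in\Ac$, which gives a solution. By Lemma \ref{inter}, $c^{1/2}\in\Ac$ is an automorphism of $T$, and $h_c$ is the pull-back of $h$ by it. Any solution is the limit of its own orbit, so this proves uniqueness too.
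\end{proof}

\begin{corol}
The triple $T$ is stable, or polystable, for $(a_1,a_2;b_1,b_2)$ if and only if $T'$ is so for $(b_2,b_1;a_2,a_1)$.
\end{corol}
\begin{proof}
The two triples have the same equations. The stable triples are the indecomposable polystable ones.
\end{proof}

\subsection{Applications to bundles}

\begin{corol}
A bundle $E$ on a polarized abelian variety is Gieseker polystable if and only if, for all large $m$, the twist $E(m)$ has a metric satisfying Nahm inversion in the form \eqref{single}.
\end{corol}
\begin{proof}
For large $m$ the bundle $E(m)$ is $\IT_0$. If $E$ is Gieseker stable and $m$ is large, then $h^0(F(m))/\rk F<\chi(E(m))/\rk E$ for all subsheaves with $0<\rk F<\rk E$ \cite[Theorem 4.4.1]{HL}. Since $\hg\le h^0$, Theorem \ref{main2} applies. The polystable case follows by taking direct sums.

Conversely, for each subsheaf $F$ we have $\hg(F(m))=\chi(F(m))$ for large $m$. The first part of the proof of Theorem \ref{main2} then shows that $E$ is Gieseker semistable. It also shows that every saturated subsheaf with the reduced Hilbert polynomial of $E$ is a direct summand.
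\end{proof}

\begin{corol}
On an elliptic curve, a metric on an $\IT_0$ bundle satisfies \eqref{single} if and only if it has constant central curvature. On a polystable $\IT_0$ bundle, the rescaled iterated transforms of any metric converge to such a metric.
\end{corol}
\begin{proof}
The Nahm transform preserves constant central curvature \cite[\S2.2]{GHPT}. On a stable bundle such a metric is unique up to scale, so $h''$ is a constant multiple of $h$. Taking traces gives \eqref{single}. Direct sums give the polystable case. The rest follows from Theorem \ref{main2}, since the two notions of stability agree, as the proof of Corollary \ref{curve} shows.
\end{proof}

\section{Nahm transforms for vortices on elliptic curves}\label{s5}

Let $X=C$ be an elliptic curve, and let $n_j$ and $d_j$ be the ranks and degrees of a triple $T$. For $n_1\tau+n_2\tau'=d_1+d_2$, the coupled vortex equations are
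\begin{equation}\label{vortex}
\sqrt{-1}\Lambda F_{h_1}+\Phi\Phi^*=2\pi\tau,\qquad\sqrt{-1}\Lambda F_{h_2}-\Phi^*\Phi=2\pi\tau' .
\end{equation}
Put $\alpha=\tau-\tau'$. The triple is $\alpha$-stable if $\deg F_1+\deg F_2<\tau\rk F_1+\tau'\rk F_2$ for all proper non-zero subtriples. Such a triple is simple, and \eqref{vortex} is solvable exactly for the $\alpha$-polystable triples \cite{BG,AG}.

\subsection{An obstruction for the vortex equations}

\begin{prop}\label{nogo}
Let $E_1,E_2$ be non-zero bundles of the same index, with arbitrary metrics. Suppose that $\hat h_1,\hat h_2$ and some holomorphic map $\Psi\colon\hE_2\to\hE_1$ solve the coupled vortex equations, for some parameters. Then $|\Psi|$ is constant. If $\hE_1$ or $\hE_2$ has rank one, then $\Psi$ is parallel.
\end{prop}
\begin{proof}
By Serre duality we may assume that the index is $0$. We use Calabi's polarization argument \cite{Ca}. Over the plane covering $\widehat C$, the line bundle $\det\hE_j$ is a holomorphic subbundle of the fixed Hilbert space $\bigwedge^{d_j}L^2(E_j)$. It has a nowhere zero holomorphic section $s_j$ with $\log|s_j|^2=c_j|w|^2+f_j$, where $f_j$ is periodic. The function $H_j(w,w')=\langle s_j(w),s_j(\bar w')\rangle$ is entire on $\C^2$.

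Adding the traces of the two vortex equations shows that $f_1+f_2$ is constant. Hence $H_1H_2$ is a non-zero constant times $e^{(c_1+c_2)ww'}$, and $H_j$ has no zeros. By the Cauchy-Schwarz inequality $\log|H_j|\le C(1+|w|^2+|w'|^2)$. So $\log H_j$ is a polynomial of degree at most two, and $\det\hE_j$ has constant curvature. The trace of either equation now shows that $|\Psi|$ is constant.

In the rank one case, regard $s=\Psi$ as a section of $\Hom(\hE_2,\hE_1)$. Write $\nabla$ and $\bar\nabla$ for the covariant derivatives in $w$ and $\bar w$. The equations give $[\nabla,\bar\nabla]=c-\frac12ss^*$ with $c$ constant. Put $\sigma_j=\nabla^js$. Since $|s|$ is constant, $\sigma_j\perp s$ for $j\ge1$. Consequently
$$\bar\nabla\sigma_j=-\kappa_j\sigma_{j-1},\qquad\kappa_j=jc-\tfrac12|s|^2 .$$
Induction on $k$ now gives $\langle\sigma_j,\sigma_k\rangle=0$ for $j>k$, and $|\sigma_k|^2=\kappa_1\cdots\kappa_k|s|^2$. If $\nabla s\ne0$ then $\kappa_1>0$, so all $\kappa_j$ are positive. We would then have infinitely many orthogonal non-zero vectors in one fibre, which is impossible.
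\end{proof}

\begin{remark}
Let $T$ be a stable triple of non-zero bundles of the same index, with $|d_1|=1$ or $|d_2|=1$. Its transform is indecomposable, so $\widehat\Phi$ can be parallel only if $\Phi$ is an isomorphism. In all other such cases the transform of the vortex is not a vortex, even if the transformed triple is stable and $\widehat\Phi$ is rescaled. When both transformed bundles have rank at least two, we have not excluded non-parallel solutions with $|\Psi|$ constant.
\end{remark}

\subsection{Reciprocal metrics and vortices}

We now take $b=(1,1)$, and use the map $\epsilon\Phi$ with $\epsilon^2=1/(2\pi a_2)$ in place of $\Phi$. This does not affect stability. Let $B(h)$ be the average over $\xi$ of the Bergman endomorphism $\sum_l s_ls_l^*$, where the $s_l$ form an orthonormal basis of $H^0(E\otimes\Pc_\xi)$. Eliminating $k_1$ and $k_2$ turns \eqref{recip} into
\begin{equation}\label{bvortex}
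2\pi B(h_1)+\Phi\Phi^*=2\pi a_1,\qquad 2\pi B(h_2+\epsilon^2\Phi^*h_1)-\Phi^*\Phi=2\pi a_2 .
\end{equation}

\begin{corol}\label{curve}
Let $T$ be $\IT_0$ and $a=(\tau,\tau')$ with $\tau,\tau'>0$. Then \eqref{bvortex} has a solution if and only if \eqref{vortex} has one.
\end{corol}
\begin{proof}
For a bundle $F$ on $C$, let $F^+$ be the part of positive slope in its Harder-Narasimhan filtration. Then $\hg(F)=\deg F^+\ge\deg F$. The inequality shows that $(a,b)$-stability implies $\alpha$-stability. For the converse, note that $(F_1^+,F_2^+)$ is a subtriple whenever $(F_1,F_2)$ is, and that the $a_j$ are positive. Now apply Theorem \ref{main2}.
\end{proof}

Let $\mathcal O(1)$ be a line bundle of degree one with a metric of constant curvature. We use this metric to identify metrics on $T(m)=T\otimes\mathcal O(m)$ with metrics on $T$.

\begin{thm}\label{main3}
Let $T$ be $\alpha$-stable, and let $h^\infty$ solve \eqref{vortex}. For large $m$ let $h^{(m)}$ be the solution of \eqref{bvortex} on $T(m)$ with $a=(\tau+m,\tau'+m)$. After multiplication by positive constants, $h^{(m)}=h^\infty+O(1/m)$ in each $C^k$.
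\end{thm}
\begin{proof}
We first construct approximate solutions, as in \cite{Do3,Wa}. The Bergman endomorphism of $E(m)\otimes\Pc_\xi$ has a complete asymptotic expansion
$$m+\tfrac{\sqrt{-1}}{2\pi}\Lambda F_h+m^{-1}A_1(h)+m^{-2}A_2(h)+\cdots$$
in every $C^k$. Its coefficients are polynomials in the curvature and its covariant derivatives, and it is uniform for bounded families of data \cite[Theorems 4.1.1, 4.1.2]{MM}. So \eqref{vortex} is the leading term of \eqref{bvortex}.

The linearization of \eqref{vortex} is self-adjoint and elliptic. Its kernel consists of the constants, because $T$ is simple. For any metrics, the errors in \eqref{bvortex} have traces whose integrals add up to zero, by Riemann-Roch. We can therefore solve \eqref{bvortex} order by order. For each $N$ this gives metrics $h^\infty+O(1/m)$, polynomial in $1/m$, which solve it up to $O(m^{-N})$ in every $C^k$.

Take these as reference metrics, and choose $k_1,k_2$ so that $Q(1)=1$. Then $s=Q'(1)=L(1)$ equals $1+O(m^{-N})$ in every $C^k$. Below, the exponents $C,C_0,C_k$ are independent of $N$, and we take $N$ large and then $m$ large. The map $\theta$ sends unit vectors to holomorphic sections of $L^2$ norm at most one. By elliptic estimates its covariant derivatives of order $k$ along the curve are $O(m^{C_k})$.

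We next show that $L$ has a polynomial spectral gap. Let $f$ be a unit eigenvector with eigenvalue $\mu\ge\frac12$, and put $\Delta=f\theta-\theta Q(f)$. As in \eqref{defect}, $\|\Delta\|^2=1-\mu+O(m^{-N})$. Applying $\dbar$ to $\mu af=\int\theta Q(f)\theta^*$, and comparing two components of $\Delta$, we find
$$\mu a\,\dbar f=af\,\dbar s-\int_{\hM}\Delta\,\dbar(\theta^*),\qquad \epsilon(f_1\Phi-\Phi f_2)\theta_2=\Delta_{12}-\epsilon\Phi\Delta_{22}.$$
Hence $\|\dbar f\|+\|f_1\Phi-\Phi f_2\|\le m^C(\|\Delta\|+m^{-N})$. Since $T$ is simple, a fixed multiple of the left side bounds the $L^2$ distance from $f$ to the constants. So for a suitable integer $C_0$, every unit eigenvector with $\mu\ge1-m^{-C_0}$ is within $o(1)$ of the constants. There is thus at most one such eigenvalue, counted with multiplicity.

Since $L(1)=s$, this eigenvalue exists and equals $1+O(m^{-N})$. Its eigenprojection is within $O(m^{C_0-N})$ of the map $f\mapsto\varphi(f)1$, where $\varphi(f)=\langle f,1\rangle_a/\langle1,1\rangle_a$. Moreover $L\colon L^2\to C^0$ has norm $O(m^C)$. Therefore, for $n=m^{C_0+1}$,
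\begin{equation}\label{gap}
\|L^n(f)-\varphi(f)\|_{C^0}\le m^{C-N}\|f\|_{C^0}.
\end{equation}

Finally, let $u$ represent the exact solution, scaled so that $\|u\|_{C^0}=1$, and put $\nu=\|u^{-1}\|_{C^0}^{-1}$. From $u^{-1}=Q'(Q(u)^{-1})$ and \eqref{jensen}, applied to $Q$ and to $s^{-1/2}Q'(\cdot)s^{-1/2}$, we get
$$u^{-1}\le L(u^{-1}),\qquad sus\le L(u).$$
Iterate these $n$ times and use \eqref{gap}. This gives $u\le\varphi(u)+\delta$ and $\nu u^{-1}\le\varphi(\nu u^{-1})+\delta$, with $\delta=O(m^{C-N})$. Both left sides have norm one, so $\varphi(1-u)\le\delta$ and $\varphi(1-\nu u^{-1})\le\delta$. Since $\nu\le u\le1$, we have
$$1-\nu\le(1-u)+(1-\nu u^{-1}),$$
and applying $\varphi$ gives $1-\nu\le2\delta$. Thus $u=1+O(m^{C-N})$ uniformly. The identity $u^{-1}-s=Q'(Q(u)^{-1}-1)$ gives the same estimate in $C^k$, with a larger exponent $C$ depending on $k$. As $N$ is arbitrary, the Theorem follows.
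\end{proof}

\begin{thebibliography}{GHPT}\footnotesize
\bibitem[AG]{AG} L. \'Alvarez-C\'onsul, O. Garc\'ia-Prada, \emph{Hitchin-Kobayashi correspondence, quivers, and vortices}, Comm. Math. Phys. 238 (2003).
\bibitem[Ba]{Ba} M. A. Barja, \emph{Generalized Clifford-Severi inequality and the volume of irregular varieties}, Duke Math. J. 164 (2015).
\bibitem[BBP]{BBP} O. Ben-Bassat, J. Block, T. Pantev, \emph{Non-commutative tori and Fourier-Mukai duality}, Compos. Math. 143 (2007).
\bibitem[BvB]{BvB} P. J. Braam, P. van Baal, \emph{Nahm's transformation for instantons}, Comm. Math. Phys. 122 (1989).
\bibitem[BG]{BG} S. B. Bradlow, O. Garc\'ia-Prada, \emph{Stable triples, equivariant bundles and dimensional reduction}, Math. Ann. 304 (1996).
\bibitem[Ca]{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953).
\bibitem[CG]{CG} E. Corrigan, P. Goddard, \emph{Construction of instanton and monopole solutions and reciprocity}, Ann. Physics 154 (1984).
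\bibitem[Do1]{Do1} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985).
\bibitem[Do2]{Do2} S. K. Donaldson, \emph{Some numerical results in complex differential geometry}, arXiv:math/0512625.
\bibitem[Do3]{Do3} S. K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. 59 (2001).
\bibitem[DK]{DK} S. K. Donaldson, P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford, 1990.
\bibitem[Fo]{Fo} R. Fortet, \emph{R\'esolution d'un syst\`eme d'\'equations de M. Schr\"odinger}, J. Math. Pures Appl. 19 (1940).
\bibitem[GR]{GR} M. Garcia-Fernandez, J. Ross, \emph{Balanced metrics on twisted Higgs bundles}, arXiv:1401.7108.
\bibitem[GHPT]{GHPT} O. Garc\'ia-Prada, D. Hern\'andez Ruip\'erez, F. Pioli, C. Tejero Prieto, \emph{Fourier-Mukai and Nahm transforms for holomorphic triples on elliptic curves}, arXiv:math/0406176.
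\bibitem[Gu]{Gu} L. Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. 69 (2004).
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge, 2010.
\bibitem[IP]{IP} L. Ioos, L. Polterovich, \emph{Quantization of symplectic fibrations and canonical metrics}, arXiv:2112.00419.
\bibitem[Ke]{Ke} J. Keller, \emph{Vortex type equations and canonical metrics}, arXiv:math/0601485.
\bibitem[KN]{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential geometry, I}, Interscience, 1963.
\bibitem[LN]{LN} B. Lemmens, R. Nussbaum, \emph{Nonlinear Perron-Frobenius theory}, Cambridge, 2012.
\bibitem[MM]{MM} X. Ma, G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.
\bibitem[Mu]{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).
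\bibitem[Sc]{Sc} H. Schenk, \emph{On a generalised Fourier transform of instantons over flat tori}, Comm. Math. Phys. 116 (1988).
\bibitem[Se]{Se} R. Seyyedali, \emph{Numerical algorithms for finding balanced metrics on vector bundles}, arXiv:0804.4005; \emph{II: the non-simple case}, arXiv:2611.34339.
\bibitem[UY]{UY} K. Uhlenbeck, S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).
\bibitem[Wa]{Wa} X. Wang, \emph{Balance point and stability of vector bundles over a projective manifold}, Math. Res. Lett. 9 (2002); \emph{Canonical metrics on stable vector bundles}, Comm. Anal. Geom. 13 (2005).
\bibitem[Wh]{Wh} S. Whitehead, \emph{Obstructions to Spin(7) Nahm transforms on tori}, arXiv:2607.28303.
\end{thebibliography}
\end{document}
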